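# The maximum product of cross-intersecting families with maximal covering number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(k,\ell)$ be the maximum of $|\mathcal F||\mathcal G|$ over cross-intersecting pairs in which $\mathcal F$ is a $k$-graph with covering number $\ell$ and $\mathcal G$ is an $\ell$-graph with covering number $k$. We prove that $m(k,\ell)=(\ell^{k-1}+\ell-1)(k^{\ell-1}+k-1)$ for all $k,\ell\ge3$, and we determine the extremal pairs. This completes the determination of $m(k,\ell)$ and proves a conjecture of Lin, Frankl and Wu.

## 1. Introduction

A *$k$-graph* is a family of $k$-sets. Its *covering number* $\tau$ is the least size of a *cover*, that is, a set meeting all its edges. Two families are *cross-intersecting* if every edge of one meets every edge of the other. We write
$$\mathcal F(S)=\{F\setminus S:S\subseteq F\in\mathcal F\},\qquad \mathcal F(\overline S)=\{F\in\mathcal F:F\cap S=\varnothing\}.$$
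A *matching* is a possibly empty family of pairwise disjoint sets.

Erdős and Lovász [1] studied the largest intersecting $k$-graph with covering number $k$. Its size is $k^k\exp(-k^{1/2+o(1)})$, by results of Zakharov [7] and of Frankl, Wang, Yang and Zhang [3]. Lin, Frankl and Wu [5] introduced the two-family version $m(k,\ell)$, together with the following construction.

**Standard pairs.** Take a vertex $x$, pairwise disjoint $\ell$-sets $U_1,\dots,U_{k-1}$ and pairwise disjoint $k$-sets $V_1,\dots,V_{\ell-1}$, all avoiding $x$, such that every $U_i$ meets every $V_j$. Let $\mathcal F$ consist of the $V_j$ and all $k$-sets that contain $x$ and meet every $U_i$. Let $\mathcal G$ consist of the $U_i$ and all $\ell$-sets that contain $x$ and meet every $V_j$.

**Previous results.** The best results on $m(k,\ell)$ known to us are those of [5].

* Standard pairs exist and have $\tau(\mathcal F)=\ell$ and $\tau(\mathcal G)=k$. For all $k,\ell\ge2$,
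$$(\ell^{k-1}+\ell-1)(k^{\ell-1}+k-1)\le m(k,\ell)\le(1+\min\{k,\ell\})\,\ell^{k-1}k^{\ell-1}.$$
* The lower bound is exact if $k$ and $\ell$ are both sufficiently large and $\log k<\ell<e^k$.
* $m(3,3)=121$, attained only by standard pairs.
* $m(2,2)=9$, $m(3,2)=25$, and $m(k,2)=k2^k$ for $k\ge4$.

Conjecture 7.1 of [5] states that $m(k,k)=(k^{k-1}+k-1)^2$ for every $k\ge2$. The other conjecture of [5], on disjoint 3-graphs, is treated in [6].

**New results.** We remove both the largeness assumption and the relation between $k$ and $\ell$.

**Theorem 1.** *For all $k,\ell\ge3$,*
$$m(k,\ell)=(\ell^{k-1}+\ell-1)(k^{\ell-1}+k-1),$$
*and the extremal pairs are exactly the standard pairs.*

Thus Conjecture 7.1 of [5] holds, and $m(k,\ell)$ is known for all $k,\ell$. The hypothesis $k,\ell\ge3$ cannot be dropped, since the formula fails for $\ell=2$, $k\ge4$. We quote the case $(3,3)$ from [5]. In all other cases we prove a stronger statement that assumes only degree bounds.

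**Theorem 2.** *Let $k,\ell\ge3$ and $(k,\ell)\ne(3,3)$. Let a $k$-graph $\mathcal F$ and an $\ell$-graph $\mathcal G$ be cross-intersecting, with $|\mathcal F(S)|\le\ell^{k-|S|}$ and $|\mathcal G(S)|\le k^{\ell-|S|}$ for all sets $S$. Then*
$$|\mathcal F||\mathcal G|\le(\ell^{k-1}+\ell-1)(k^{\ell-1}+k-1),$$
*with equality only for standard pairs.*

Theorem 1 follows by the branching argument of [1]. If $\tau(\mathcal G)\ge k$ and $|S|<k$, some $G\in\mathcal G$ avoids $S$, so $|\mathcal F(S)|\le\sum_{y\in G}|\mathcal F(S\cup\{y\})|$. Downward induction gives $|\mathcal F(S)|\le\ell^{k-|S|}$, and the bound for $\mathcal G$ is symmetric.

The method also applies to smaller covering numbers. Define a *$(t,s)$-standard pair* on $[n]$ as above, but with $t-1$ sets $U_i$ and $s-1$ sets $V_j$.

**Theorem 3.** *Let $k,\ell\ge3$, $(k,\ell)\ne(3,3)$, $1\le t<k$, $1\le s<\ell$ and $n>n_0(k,\ell)$. Among cross-intersecting $\mathcal F\subseteq\binom{[n]}k$ and $\mathcal G\subseteq\binom{[n]}\ell$ with $\tau(\mathcal F)\ge s$ and $\tau(\mathcal G)\ge t$, the product $|\mathcal F||\mathcal G|$ is maximized exactly by the $(t,s)$-standard pairs.*

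Frankl, Lin and Wu [2] proved this for $k>2t$, $\ell>2s$, and announced it for $k=2t$, $\ell=2s$. They left the full range $k>t$, $\ell>s$ open.

**Method.** As in [5], we split both families at a vertex and count edges through minimal covers of links. The new ingredient is a stability statement, Proposition 7, proved by induction on both uniformities. It says that a pair with large product has a common vertex of high degree. The numerical inequalities can all be checked by hand.

## 2. Set-up

Fix $3\le k\le\ell$ with $\ell\ge4$. For $1\le a\le k$ and $1\le b\le\ell$, a *pair of type $(a,b)$* consists of an $a$-graph $\mathcal F$ and a $b$-graph $\mathcal G$ that are cross-intersecting and satisfy
$$|\mathcal F(S)|\le\ell^{a-|S|},\qquad|\mathcal G(S)|\le k^{b-|S|}\qquad\text{for all }S.\tag{1}$$
The *mirror image* of a statement is obtained by exchanging $(\mathcal F,a,k)$ with $(\mathcal G,b,\ell)$. Put
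$$f=|\mathcal F|/\ell^{a-1},\qquad g=|\mathcal G|/k^{b-1},\qquad P=fg.$$
For a vertex $x$ let $f_x=|\mathcal F(x)|/\ell^{a-1}\le1$ and $\bar f_x=f-f_x$. Define $g_x\le1$ and $\bar g_x$ likewise, and put
$$z_x=f_xg_x,\qquad A_x=f_x\bar g_x,\qquad B_x=\bar f_xg_x.$$

For $a,b\ge2$, each vertex gives two smaller pairs.

* $L_x=(\mathcal F(x),\mathcal G(\overline x))$ has type $(a-1,b)$, normalized sizes $\ell f_x$ and $\bar g_x$, and $P(L_x)=\ell A_x$.
* $R_x=(\mathcal F(\overline x),\mathcal G(x))$ has type $(a,b-1)$, normalized sizes $\bar f_x$ and $kg_x$, and $P(R_x)=kB_x$.

If $z_x>0$, then
$$P=H(z_x,A_x,B_x),\qquad\text{where }H(z,A,B)=z+A+B+AB/z.\tag{2}$$
The function $H$ increases in $A$ and $B$, and it increases in $z$ when $z^2\ge AB$.

If $p=f_x/f\in(0,1)$, then
$$P=\frac{A_x}p+\frac{B_x}{1-p}.\tag{3}$$
Also $z_x=pP-A_x$, including when $p=1$. If $P>0$, a vertex of maximum $\mathcal F$-degree has $p\ge1/b$, because an edge of $\mathcal G$ covers $\mathcal F$.

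Write $\kappa_j=1-1/j+1/j^2$. Part (b) of the next lemma is the folklore argument of [5, Lemma 4.2]. We also use the mirror image of the lemma.

**Lemma 4.** *Suppose $\mathcal G(S)\neq\varnothing$.*

(a) *If $\mathcal F(\overline S)\ne\varnothing$, then $|\mathcal G(S)|\le(a/k)\,k^{b-|S|}$.*

(b) *Suppose $a=k$ and $\mathcal F(\overline S)$ is not a matching. Then there is a collection $\mathcal T$ of singletons and pairs avoiding $S$, with $\sum_{T\in\mathcal T}k^{-|T|}\le\kappa_k$, such that every edge of $\mathcal G(S)$ contains a member of $\mathcal T$. In particular $|\mathcal G(S)|\le\kappa_kk^{b-|S|}$.*

(c) *If $\mathcal F(\overline S)$ is a matching, it has at most $b-|S|$ edges.*

*Proof.* Every edge of $\mathcal G(S)$ covers $\mathcal F(\overline S)$. With (1), this gives (a) and (c). For (b), take edges $E,E'$ of $\mathcal F(\overline S)$ with $j=|E\cap E'|\in[1,k-1]$. Use the $j$ singletons of $E\cap E'$ and the $(k-j)^2$ pairs joining $E\setminus E'$ to $E'\setminus E$. By convexity, $j/k+(1-j/k)^2\le\kappa_k$. ∎

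Let
$$\varepsilon_F=(\ell-1)\ell^{1-k},\qquad\varepsilon_G=(k-1)k^{1-\ell},\qquad P^*=(1+\varepsilon_F)(1+\varepsilon_G).$$
Theorem 2 reduces to the following statement.

> **(★)** If a pair of type $(k,\ell)$ has $P\ge P^*$, then there is a vertex $x$ with $z_x>0$ such that $\mathcal F(\overline x)$ and $\mathcal G(\overline x)$ are both matchings.

Indeed, Lemma 4(c) then gives $f\le1+\varepsilon_F$ and $g\le1+\varepsilon_G$, so both are equalities. The matchings therefore have $\ell-1$ and $k-1$ edges, and $|\mathcal F(x)|=\ell^{k-1}$, $|\mathcal G(x)|=k^{\ell-1}$. Cross-intersection now forces the pair to be standard.

## 3. A lemma on graphs

For a graph $K$ let $w(K)=\sum_T3^{-|T|}$, summed over the inclusion-minimal covers $T$. An edgeless graph has $w=1$. Call a graph with $m$ edges and maximum degree $d$ *exceptional* if $d\ge3$ and $m\le d+1$. Put $\lambda=9$ if $\ell=4$, and $\lambda=2\ell+\frac12$ if $\ell\ge5$.

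**Lemma 5.** *Let $K$ have $m\ge1$ edges and maximum degree $d$.*

(a) *If $d\le2$, then $m\,w(K)\le1$.*

(b) *Always $w(K)\le\frac13+3^{-m}$. If $K$ is not a star and $m\ge4$, then $w(K)\le\frac7{27}$.*

(c) *If $d\le\ell$, $\tau(K)\le\ell$ and $K$ is not exceptional, then $9m\,w(K)\le\lambda$.*

*Proof.* Let $y$ have degree $d$ and neighbourhood $N(y)$. Splitting the minimal covers according to whether they contain $y$ gives
$$w(K)\le\tfrac13w(K-y)+3^{-d}w(K-N(y)).\tag{4}$$
By induction, every graph with an edge has $w\le2/3$.

(a) If $d=1$, then $w=(2/3)^m$. Let $d=2$. Then $K-y$ has $m-2$ edges and $K-N(y)$ has at least $m-4$. We apply (4) inductively.

* For $m=2,3$ we get $w\le4/9$ and $w\le1/3$ respectively.
* For $m=4$ we get $w\le2/9$ if $K-N(y)$ has an edge. Otherwise $K$ is a path or cycle with four edges, and $w=2/9$.
* For $m=5$ we get $w\le5/27$.
* For $m\ge6$ we get $mw\le\frac m{3(m-2)}+\frac m{9(m-4)}<1$.

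(b) A star has $w=\frac13+3^{-m}$. A non-star with $d\ge3$ has $w\le\frac29+\frac1{27}$ by (4). The case $d\le2$ follows from (a) and its proof.

(c) We use induction on $m$. By (a) we may assume $d\ge3$, so $m':=m-d\ge2$. By (4),
$$9mw(K)\le m3^{2-d}+3m\,w(K-y).$$

*Case $m'\le d$.* By (b), $9mw\le\psi(m')$, where $\psi(x)=(d+x)(1+3^{2-d}+3^{1-x})$. This function is convex on $[2,d]$, with
$$\psi(2)=(d+2)\left(\tfrac43+3^{2-d}\right),\qquad\psi(d)=2d+8d\,3^{1-d}.$$
Both values are at most $\lambda$, except for $\psi(d)$ when $d=\ell=4$.

When $d=\ell=4$ we have $\psi(3)<9$, so only $m=8$ remains, and it suffices to show $w(K)\le10/81$. If $K-y$ is not a star, (4) and (b) give $w\le8/81$. Otherwise $K-y$ is a star whose centre $y'$ is not adjacent to $y$. The minimal covers other than $\{y,y'\}$ are then one 4-set if $N(y)=N(y')$, and at most three sets of size at least 5 otherwise. So $w\le10/81$.

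*Case $m'=d+1$.* Here $K-y$ is not a star, so $9mw\le(2d+1)(3^{2-d}+\frac79)\le\max\{8,2d\}\le\lambda$.

*Case $m'\ge d+2$.* Here $K-y$ is not exceptional, so induction gives $9mw\le m3^{2-d}+\lambda m/(3m')$. Also $m\le\ell d$ and $\ell\le\lambda/2$.

* If $d\ge4$, the bound is at most $4\ell/9+2\lambda/3<\lambda$.
* If $d=3$ and $m\ge9$, it is at most $\ell+\lambda/2\le\lambda$.
* If $d=3$ and $m=8$, it equals $8/3+8\lambda/15<\lambda$. ∎

Consider a pair of type $(2,b)$ with $P>0$ in which $\mathcal F$ is neither a star nor exceptional. All covers of $\mathcal F$ have size at least 2, so (1) gives $g\le\sum_Tk^{1-|T|}\le9w(\mathcal F)/k$. Hence
$$P\le\lambda/(k\ell).\tag{5}$$

## 4. Stability for $k\ge4$

### 4.1 Thresholds and centres

We define a threshold $\theta=\theta(a,b)$ in three regimes.

* **Regime I ($k\ge5$).** Put $\theta(k,\ell)=1$. Put $\theta=0.8$ if exactly one of $a=k$, $b=\ell$ holds. Put $\theta(k-1,\ell-1)=0.69$ if $\ell\le k+1$. In all other cases put $\theta=0.64$.
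* **Regime II ($k=4$, $\ell\ge5$).** We use only types with $a\ge2$. Put $\theta(2,b)=0.525$, $\theta(3,b)=0.7$, $\theta(4,b)=0.94$ for $b<\ell$, and $\theta(4,\ell)=1$.
* **Regime III ($k=\ell=4$).** We use only types with $a,b\ge2$. Put $\theta=9/16$ if $\min\{a,b\}=2$. Put $\theta(3,3)=0.72$, $\theta(3,4)=\theta(4,3)=0.81$ and $\theta(4,4)=1.08$.

In each regime $\theta$ is non-decreasing in $a$ and $b$, and $\theta(k,\ell)<P^*$. In Regime III, $P^*=(67/64)^2>1.095$.

Each type also has parameters $\alpha=\alpha(a,b)$ and $\beta=\beta(a,b)$.

* The *graph types* are those with $a=2$ in Regime II and those with $\min\{a,b\}=2$ in Regime III. For these put $\alpha=\beta=1/(2\ell)$.
* The *singleton types* are the other types with $\min\{a,b\}=1$. For these put $\alpha=\beta=0$.
* All remaining types are *inductive*. For these put $\alpha=\theta(a-1,b)/\ell$ and $\beta=\theta(a,b-1)/k$.

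A *centre* of a pair is a vertex $x$ with
$$z_x>\theta/2,\qquad A_x\le\alpha,\qquad B_x\le\beta.$$
For graph types we require in addition that $z_x>3/8$. Every type has $\alpha,\beta\le\theta/4$, so every centre satisfies
$$z_x>0.3,\qquad\alpha,\beta<z_x/2,\qquad f<\tfrac32f_x\le\tfrac32,\qquad g<\tfrac32g_x\le\tfrac32.\tag{6}$$

### 4.2 Numerical properties of the thresholds

For an inductive type, put $\alpha'=\alpha(a-1,b)$ and $\beta'=\beta(a-1,b)$, and define
$$\Gamma=\begin{cases}1-1/k,&a<k,\\ \kappa_k,&a=k,\end{cases}\qquad
\varepsilon=\begin{cases}0,&b<\ell,\\(a-2)k^{1-\ell},&b=\ell,\end{cases}$$
$$J(W,E)=\Big(\frac{W+\beta'}\ell+\beta\Big)\Big(2+\frac EW\Big).$$

**Lemma 6.** *Every inductive type satisfies the following.*

(N1) $H(\theta/2,\alpha,\beta)\le\theta$.

(N2) *Either some $r\in(0,1/b]$ has $\frac\alpha r+\frac\beta{1-r}\le\theta$, or (mirror form) some $r\in(0,1/a]$ has $\frac\beta r+\frac\alpha{1-r}\le\theta$.*

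(N3) *$J_1:=J(\Gamma,\varepsilon)\le\theta$ and $J_2:=J(\Gamma\kappa_\ell,\alpha')\le\theta$. The mirror images of these inequalities also hold.*

*Proof of (N1).* The inequality says $(1+2\alpha/\theta)(1+2\beta/\theta)\le2$. In Regime I we have $\alpha,\beta\le\theta/5$. In Regime II we have $\alpha\le\theta/6$ and $\beta\le\theta/4$. In Regime III we have $\alpha,\beta\le\theta/5$ for types $(3,3)$ and $(4,4)$, and for the other two types the product is below $1.35\cdot1.45$. Each of these suffices.

*Proof of (N2), Regime I.* First let $\theta=0.64$. One of the following three cases applies.

* If $\ell\ge k+2$, use the mirror form with $r=\frac1{k-1}$. We have $\frac{k-1}k+\frac{k-1}{\ell(k-2)}\le1$.
* If $a\le k-2$, use the mirror form with $r=\frac1{k-2}$. We have $\frac{k-2}k+\frac3{2\ell}\le1$.
* If $\ell\le k+1$ and $b\le\ell-2$, take $r=\frac1{\ell-2}$. We have $\frac{\ell-2}\ell+\frac3{2k}\le1$.

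If $\theta=0.69$, the mirror form with $r=\frac1{k-1}$ gives at most $0.64\big(1+\frac1{k(k-2)}\big)<0.69$.

For type $(k,b)$ with $b<\ell$, take $r=\frac1{\ell-1}$. The left side is
$$\theta(k-1,b)\Big(1-\frac1\ell\Big)+\frac{0.8(\ell-1)}{k(\ell-2)}.$$
If $\theta(k-1,b)=0.64$, this is at most $0.8-\frac{0.64}\ell+\frac{0.16}{\ell-2}<0.8$. Otherwise $|k-\ell|\le1$, the last term is at most $1.2/\ell$, and the sum is at most $0.69+0.51/\ell<0.8$. This argument does not use $k\le\ell$, so its mirror image handles type $(a,\ell)$ with $a<k$.

For type $(k,\ell)$, the mirror form with $r=1/k$ gives at most $0.8+0.8/(k-1)\le1$.

*Regime II.*

* For $a=3$, the mirror form with $r=\frac13$ gives at most $0.525+0.1575<0.7$.
* For $a=4$ and $b<\ell$, the choice $r=\frac1{\ell-1}$ gives $0.7(1-\frac1\ell)+0.235(1+\frac1{\ell-2})<0.94$.
* For type $(4,\ell)$, the choice $r=\frac1\ell$ gives at most $0.7+0.235\cdot\frac54<1$.

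*Regime III.* For $(3,3)$ and $(4,3)$, the choice $r=\frac13$ gives less than $0.64$ and $0.76$ respectively. Type $(3,4)$ is symmetric. For $(4,4)$, the choice $r=\frac14$ gives exactly $1.08$.

*Proof of (N3).* In Regime I we use only $k,\ell\ge5$, so the mirror images are covered too. We have $\beta,\beta'\le\theta/k$, $\alpha'\le\theta/\ell$ and $\kappa_\ell/\ell\le0.168$.

* If $a<k$ and $b<\ell$, then $\Gamma=1-1/k\ge0.8$, and
$$J_1\le2(0.16+0.24\theta),\qquad J_2\le(0.1344+0.24\theta)(2+\theta/3.36).$$
* In general $0.8\le\Gamma\le1-0.8/k$ and $\varepsilon/\Gamma\le0.006$, so
$$J_1\le2.006\,(0.168+0.24\theta),\qquad J_2\le(0.1412+0.24\theta)(2+\theta/3.36).$$

In Regime II, the triple $(\alpha',\beta',\beta)$ equals $(\frac1{2\ell},\frac1{2\ell},0.175)$ for $a=3$ and $(\frac{0.525}\ell,0.175,0.235)$ for $a=4$. With $\varepsilon$ replaced by $(a-2)4^{1-\ell}$, both factors of $J_1$ and of $J_2$ decrease in $\ell$. So it suffices to evaluate them at $\ell=5$.

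For the mirror images in Regime II, write $\theta_0=\theta(a-1,b)$. The mirror of $\Gamma$ lies in $[0.8,\,1-0.8/\ell]$, and the mirror of $\varepsilon$ is at most $0.024$. Hence the mirrors of $J_1$ and $J_2$ are at most
$$2.03\,(0.21+\theta_0/4)\qquad\text{and}\qquad(0.1707+\theta_0/4)(2+\beta/0.65).$$

Regime III is symmetric, and we substitute directly. The table lists the resulting bounds, rounded upwards.

| Regime | Types | $J_1\le$ | $J_2\le$ | $\theta$ |
|---|---|---|---|---|
| I | $\theta=0.64$ | 0.628 | 0.631 | 0.64 |
| I | $\theta=0.69$ | 0.652 | 0.662 | 0.69 |
| I | $\theta=0.8$ | 0.723 | 0.746 | 0.8 |
| I | $(k,\ell)$ | 0.819 | 0.876 | 1 |
| II | $a=3$ | 0.692 | 0.693 | 0.7 |
| II | $a=3$, mirror | 0.693 | 0.686 | 0.7 |
| II | $a=4$ | 0.870 | 0.876 | $\ge0.94$ |
| II | $a=4$, mirror | 0.782 | 0.817 | $\ge0.94$ |
| III | $(3,3)$ | 0.719 | 0.715 | 0.72 |
| III | $(3,4)$ | 0.806 | 0.802 | 0.81 |
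| III | $(4,3)$ | 0.758 | 0.755 | 0.81 |
| III | $(4,4)$ | 0.919 | 0.913 | 1.08 |

This proves (N3). ∎

### 4.3 The induction

**Proposition 7.** *Every pair of one of these types with $P>\theta$ has a centre.*

*Proof.* **Singleton types.** Say $a=1$; the case $b=1$ is the mirror image. If $\mathcal F$ consists of $j$ singletons, then $P\le jk^{1-j}$. For $j\ge2$ this is at most $1/2<\theta$. So $j=1$, and that vertex has $z=P$ and $A=B=0$.

**Graph types.** Say $a=2$; here $k=4$. Since $\lambda/(4\ell)\le\theta$, (5) shows that $\mathcal F$ is a star or exceptional. A single edge gives $P\le2/\ell<\theta$. So a vertex $y$ of maximum degree has degree $d\ge2$, and $A_y\le d\,4^{1-d}/\ell\le1/(2\ell)$.

If $\mathcal F$ is a star, then $B_y=0$ and $z_y=P-A_y>3/8$.

Otherwise exactly one edge avoids $y$, so $g_y\le1/2$ and $B_y\le1/(2\ell)$. The inequality $\theta<P\le\frac{d+1}\ell(\frac12+4^{1-d})$ rules out $d=3$. Hence $d\ge4$ and $z_y\ge\frac45P-\frac1{16\ell}>\frac38$.

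**Inductive types.** We use induction on $a+b$. Let $x$ have maximum $\mathcal F$-degree and let $x^*$ have maximum $\mathcal G$-degree. By induction, $L_v$ has a centre whenever $A_v>\alpha$, and $R_v$ has a centre whenever $B_v>\beta$.

*Step 1. If $v\in\{x,x^*\}$ and $A_v>\alpha$, then $B_{x^*}>\beta$.*

Suppose instead that $B:=B_{x^*}\le\beta$, and put $\gamma=g_{x^*}$. Let $y$ be a centre of $L_v$. Write $\varphi,\bar\varphi,\gamma',\bar\gamma$ for the values of $f_y,\bar f_y,g_y,\bar g_y$ computed in $L_v$. Put $z'=\varphi\gamma'$ and $A'=\varphi\bar\gamma\le\alpha'$. Then
$$\gamma'\le\gamma,\qquad\bar\varphi\le\beta'/\gamma',\qquad\bar\gamma<\gamma'/2,\qquad\alpha',\beta'<z'/2.$$
Since $f_{x^*}\le f_v$ and $g_v\le\gamma$,
$$P\le\Big(\frac\varphi\ell+\frac{\beta'}{\ell\gamma'}+\bar f_{x^*}\Big)(\gamma+\bar\gamma+\gamma').$$

The right side has the form $(c_1+c_2/\gamma')(c_3+\gamma')$, with $c_1\ge\varphi/\ell$, $c_2\le\varphi\gamma'/(2\ell)$ and $c_3\le3\gamma/2$. Replacing $\gamma'$ by $\gamma$ changes it by $(\gamma-\gamma')\big(c_1-\frac{c_2c_3}{\gamma\gamma'}\big)\ge0$. With $W=\varphi\gamma\ge z'$ we obtain
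$$P\le\Big(\frac{W+\beta'}\ell+B\Big)\Big(2+\frac{A'}W\Big).\tag{7}$$

This expression increases in $W$ whenever $2W^2\ge A'\beta'+\ell A'B$. We have $\ell\alpha'\le\theta(a-1,b)<2z'$, $B\le1/4$ and $z'>0.3$. Therefore
$$A'\beta'+\ell A'B\le z'^2/4+z'/2\le2z'^2,$$
and the right side of (7) increases in $W$ on $[z',\infty)$.

Apply the mirror of Lemma 4 to $L_v$ at $y$. It gives $\varphi\le\kappa_\ell$ or $A'\le\varepsilon$. Thus $\varphi\le\varphi_0$ and $A'\le E$, where $(\varphi_0,E)$ is $(\kappa_\ell,\alpha')$ or $(1,\varepsilon)$.

If $\gamma\le\Gamma$, then (7) gives $P\le J(\Gamma\varphi_0,E)$.

If $\gamma>\Gamma$, Lemma 4 gives $B\le\ell^{2-k}$. Moreover
$$\frac{1-\Gamma}\ell+\ell^{2-k}\le\frac1{4k}+\frac1{4k}\le\beta.$$
Using $W\le\varphi_0$ in (7), we again get $P\le J(\Gamma\varphi_0,E)$.

In both cases (N3) gives $P\le\theta$, a contradiction. The mirror argument shows that if $v\in\{x,x^*\}$ and $B_v>\beta$, then $A_x>\alpha$.

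*Step 2. Both $v=x$ and $v=x^*$ satisfy $A_v\le\alpha$ and $B_v\le\beta$.*

Otherwise Step 1 and its mirror give both $A_x>\alpha$ and $B_{x^*}>\beta$. So $L_x$ and $R_{x^*}$ have centres, and (6) gives $f_x<\frac3{2\ell}$ and $g_{x^*}<\frac3{2k}$.

Since $x$ has maximum $\mathcal F$-degree, the centre of $R_{x^*}$ has $z\le f_x<\frac3{2\ell}$. For $\ell\ge5$ this contradicts (6). In Regime III the same reasoning shows that both centres have $z<3/8$. This is possible only for type $(3,3)$, but $L_x$ and $R_{x^*}$ have different types.

*Step 3. One of $x,x^*$ is a centre.*

Suppose the first form of (N2) holds; otherwise argue in the mirror with $x^*$. Let $\Phi(p)=\alpha/p+\beta/(1-p)$, $Z=\theta/2$ and $p_1=Z/(Z+\beta)$. Then $\Phi(r)\le\theta$, and $\Phi(p_1)=H(Z,\alpha,\beta)\le\theta$ by (N1).

We know that $p=f_x/f\ge r$. If $p\le p_1$, then (3) and the convexity of $\Phi$ give $P\le\theta$. So $p>p_1$, and
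$$z_x=pP-A_x>p_1H(Z,\alpha,\beta)-\alpha=Z.$$
Hence $x$ is a centre. ∎

## 5. Proof of (★) for $k\ge4$

Take a pair of type $(k,\ell)$ with $P\ge P^*$, and let $x$ be a centre. Put $\mathcal F_0=\mathcal F(\overline x)$ and $\mathcal G_0=\mathcal G(\overline x)$. By (6), we may bound $P$ by inserting upper bounds for $z_x,A_x,B_x$ into (2). In Regimes I, II and III respectively,
$$(\alpha,\beta)=(0.8/\ell,\ 0.8/k),\qquad(0.7/\ell,\ 0.235),\qquad(0.2025,\ 0.2025).$$
If $\mathcal G_0$ is a matching, then $A_x\le\varepsilon_G\le\frac3{16k}$. If it is not, then $f_x\le\kappa_\ell$.

Suppose that $\mathcal F_0$ and $\mathcal G_0$ are not both matchings. We show that $P<P^*$.

**Case 1: $\mathcal F_0$ is a matching and $\mathcal G_0$ is not.** Then $P\le H(\kappa_\ell,\alpha,\varepsilon_F)$. In Regime III this is below $1.074$.

For $\ell\ge5$ it is below $\kappa_\ell+\alpha+1.2\,\varepsilon_F$. If $k=\ell=5$, this equals $1+1.2\,\varepsilon_F<P^*$. Otherwise $1-\kappa_\ell-\alpha\ge0.2/\ell^2>0.2\,\varepsilon_F$, so $P<1+\varepsilon_F$.

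**Case 2: $g_x\le\kappa_k^2$.** We have $\kappa_k^2>0.66$ and $\kappa_k^2+1/k\le1-0.35/k$. So if $\mathcal G_0$ is a matching,
$$P\le(\kappa_k^2+\beta)(1+\varepsilon_G/\kappa_k^2)\le(1-0.35/k)(1+0.29/k)<1.$$
Otherwise $P\le H(z_0,\alpha,\beta)$ with $z_0=\kappa_k^2\kappa_\ell$.

* In Regime I, write $\kappa_j=(1-\frac1j)(1+\frac1{j(j-1)})$. Since $(1-\frac1k)(1+\frac1{k(k-1)})^3\le1$ and $\ell\ge k$, we get $z_0\le(1-\frac1k)(1-\frac1\ell)$. Hence
$$P\le H\Big((1-\tfrac1k)(1-\tfrac1\ell),\ \tfrac1\ell(1-\tfrac1k),\ \tfrac1k(1-\tfrac1\ell)\Big)=1.$$
* In Regime II, $0.55\le z_0\le0.6602-0.528/\ell$. Hence $P\le0.8952+0.472/\ell<1$.
* In Regime III, $H(z_0,\alpha,\beta)<1.02$.

**Case 3: $\mathcal F_0$ is not a matching and $g_x>\kappa_k^2$.** We first improve the bound on $B_x$.

Take the collection $\mathcal T$ of Lemma 4(b) for $S=\{x\}$. Since $g_x>\kappa_k^2$, some $T\in\mathcal T$ has $|\mathcal G(T\cup\{x\})|>\kappa_kk^{\ell-1-|T|}$. By Lemma 4, $\mathcal F_0(\overline T)$ is a matching with at most $\ell-1-|T|$ edges. Therefore $|\mathcal F_0|\le2\Delta+\ell-3$, where $\Delta\ge1$ is the maximum degree of $\mathcal F_0$.

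Let $y$ attain $\Delta$, and put $\sigma=kg_x>2.64$. The pair $(\mathcal F_0(y),\mathcal G(x)(\overline y))$ has type $(k-1,\ell-1)$. Its second normalized size is at least $\sigma-1>3/2$, so by (6) it has no centre. Proposition 7 gives
$$\Delta\,\ell^{2-k}(\sigma-1)\le\theta(k-1,\ell-1)\le0.72.$$
Consequently
$$B_x\le\frac{1.44}{k\ell}\cdot\frac\sigma{\sigma-1}+\kappa_k(\ell-3)\ell^{1-k}\le\frac{2.32+0.28}{k\ell}=\frac{2.6}{k\ell}.$$

Three possibilities remain.

* If $\mathcal G_0$ is a matching, then $\kappa_k+B_x\le1-0.1/k$ and $\varepsilon_GB_x/\kappa_k<0.1/k$. Hence $P\le H(\kappa_k,\varepsilon_G,B_x)<1+\varepsilon_G$.
* If $\mathcal G_0$ is not a matching and $\ell=4$, then $P\le H(169/256,\,0.2025,\,0.1625)<1.08$.
* If $\mathcal G_0$ is not a matching and $\ell\ge5$, then $z_x\le z_0:=\kappa_k\kappa_\ell$. Here $z_0>0.68$, $\alpha\le0.16$ and $z_0+\alpha\le\kappa_k+0.13/\ell$. So
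$$P\le\kappa_k+\frac{0.13}\ell+\frac{0.643}k<1.$$
For $k=4$ the middle expression is at most $0.99925$. For $k\ge5$ use $\kappa_k\le1-0.8/k$ and $\ell\ge k$.

This proves (★) for $k\ge4$. ∎

## 6. Proof of (★) for $k=3$

For a pair of type $(3,b)$ put $Q=|\mathcal F|\,g=\ell^2P$. Let
$$Q^*=\ell^2P^*=(\ell^2+\ell-1)(1+2\cdot3^{1-\ell}),\qquad c=\frac\lambda3,\qquad
N=\begin{cases}\ell^2+\ell-2,&\ell\ne5,\\29,&\ell=5.\end{cases}$$
Then $N<Q^*$. Also $Q^*>20.4$ for $\ell=4$, and $Q^*>29.7$ for $\ell=5$.

We prove by induction on $b$ that *$Q\le N$ when $b<\ell$, and (★) holds when $b=\ell$.*

**Base cases.** If $b=1$ and $\mathcal G$ consists of $j$ singletons, then $Q\le j\ell^{3-j}\le\ell^2$.

We also treat $(\ell,b)=(4,2)$ directly, assuming $Q>0$. Here $\mathcal G$ is a graph of maximum degree at most 3.

* If $\mathcal G$ is a star with $j\le3$ edges, then $g\le1$ and $Q\le\frac j3(16+4^{3-j})\le17$.
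* If $\mathcal G$ is an exceptional non-star, then $|\mathcal G|=4$ and $|\mathcal F|\le2\cdot4+1$, so $Q\le12$.
* Otherwise $|\mathcal F|\le\sum_T4^{3-|T|}\le36\,w(\mathcal G)$, and Lemma 5(c) gives $Q\le12$.

**Inductive step.** Suppose that $b<\ell$ and $Q>N$, or that $b=\ell$ and $Q\ge Q^*$. Applying the induction hypothesis and the last base case to $R_v$, we have for every vertex $v$:
$$|\mathcal F(\overline v)|\,g_v\le N/3,\quad\text{and}\quad|\mathcal F(\overline v)|\,g_v\le4\ \text{ if }(\ell,b)=(4,3)\text{ and }g_v>\tfrac13.\tag{8}$$
Let $x$ have maximum $\mathcal F$-degree $D$. Put $\mathcal F_0=\mathcal F(\overline x)$ and $n'=|\mathcal F_0|$. Then $D+n'\le bD$.

*Step 1. The graph $\mathcal F(x)$ is not exceptional.*

Suppose it is, and let $y$ be its vertex of maximum degree $d\in[3,\ell]$. Put $\gamma=\max_vg_v$. Every $v$ has $|\mathcal F(\overline v)|\ge n'$, so (8) bounds $n'\gamma$.

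An edge of $\mathcal G$ avoiding $x$ contains $y$ or all $d$ neighbours of $y$. If $D=d+1$, it also meets the remaining edge of $\mathcal F(x)$. Thus
$$g\le\begin{cases}2\gamma+3^{1-d},&D=d,\\ \gamma+\min\{\gamma,\frac23\}+3^{1-d},&D=d+1.\end{cases}$$

If $\gamma>7/9=\kappa_3$, Lemma 4 gives $n'\le\ell-1$. Then $Q\le2\ell\cdot\frac{19}9\le N$, a contradiction. So $\gamma\le7/9$, and
$$Q\le2n'\gamma+h(d),\qquad h(d)=\frac{14d+10}9+\ell(d+1)3^{1-d}.$$
The function $h$ is convex on $[3,\ell]$. Its endpoint values show that $h\le N/3$ for $\ell\ge5$, and $h<8.1$ for $\ell=4$. Hence:

* If $\ell\ge5$, then $Q\le N$.
* If $(\ell,b)=(4,4)$, then $Q<20.1$.
* If $(\ell,b)=(4,3)$, then $Q<16.1$ when $\gamma>1/3$, and $Q\le15\cdot\frac79$ when $\gamma\le1/3$.

Each is a contradiction.

*Step 2. The vertex $x$ has high degree in both families.*

Put $Z=Dg_x$, $A=D\bar g_x$ and $B=n'g_x\le N/3$. Identities (2) and (3) hold for $Q,Z,A,B$. If $\bar g_x>0$, then $\tau(\mathcal F(x))\le\ell$ and $\bar g_x\le3w(\mathcal F(x))$. So Step 1 and Lemma 5(c) give $A\le c$.

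Let $\Phi(p)=\frac cp+\frac N{3(1-p)}$. Then:

* $\Phi(\frac12)\le N$, because $6c\le N$.
* $\Phi(\frac1{\ell-1})\le N$, because $N\ge\ell^2+\ell-2$ and $\lambda+\frac4{\ell-2}\le2\ell+3$.
* $\Phi(\frac1\ell)<Q^*$. Its value is $20$ for $\ell=4$, less than $29.6$ for $\ell=5$, and $\ell^2+5\ell/6$ for $\ell\ge6$.

Since $p=D/|\mathcal F|\ge1/b$, convexity and (3) force $p>1/2$. Therefore
$$D>n',\qquad Z=pQ-A>N/2-c\ge N/3\ge\max\{c,B\},\qquad g_x=Z/D>1/3.$$

By the mirror of Lemma 4, one of the following alternatives holds. In each we define $D_1\ge D$ and $u\le1/4$.

* **(i)** $\mathcal G(\overline x)$ is empty (if $b<\ell$) or a matching (if $b=\ell$). Put $D_1=\ell^2$. Put $u=0$ or $u=2\cdot3^{1-\ell}$ respectively, so that $\bar g_x\le u$.
* **(ii)** $D\le D_1$, where $D_1=\ell^2-\ell$ if $b<\ell$, and $D_1=\ell^2-\ell+1$ if $b=\ell$. Put $u=c/D_1$.

In both alternatives,
$$Q\le(D_1+n')(g_x+u).\tag{9}$$
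In (ii) this holds because $D^2g_x\ge cn'$, so that $(X+n')(g_x+c/X)$ increases for $X\ge D$.

*Step 3. We have $g_x>17/27$.*

Suppose $g_x\le17/27$. In (i), inequality (9) gives
$$Q\le\tfrac{17}{27}\ell^2+\tfrac N3+2\ell^2u\le\ell^2+\ell-2+2\ell^2u.$$
This is at most $N$ if $b<\ell$. It is less than $Q^*$ if $b=\ell$, because $(\ell^2-\ell+1)u<1$.

In (ii), $Q\le H(Z_0,c,B)$ with $Z_0=\frac{17}{27}(\ell^2-\ell+1)$. By (8), this is below $16.7$ for $(\ell,b)=(4,3)$, below $19.4$ for $(\ell,b)=(4,4)$, and below $29$ for $\ell=5$. For $\ell\ge6$ we have $N/(3Z_0)\le0.69$ and
$$1.69\,c\le\frac{\ell^2+35\ell-53}{27}=\frac{2N}3-Z_0,$$
so $H(Z_0,c,B)\le N$. Every case is a contradiction.

*Step 4. We have $n'\le\ell+b-2$.*

If $\mathcal F_0$ has maximum degree at most 2, then $n'\le2(b-1)$, because an edge of $\mathcal G(x)$ covers $\mathcal F_0$. Otherwise some link $K=\mathcal F_0(y)$ has at least three edges, and
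$$\tfrac{17}{27}<g_x\le w(K)+|\mathcal G(\{x,y\})|/3^{b-1}.$$
The second term is at most $1/3$, so $w(K)>8/27$. By Lemma 5(b), $K$ is a star or has three edges. Hence $|K|\le\ell$.

Lemma 5(b) also gives $w(K)\le10/27$, so $|\mathcal G(\{x,y\})|>\frac79\,3^{b-2}$. By Lemma 4, $\mathcal F_0(\overline y)$ has at most $b-2$ edges. This proves the claim.

*Step 5. Conclusion.*

Put $M=\ell-2$ if $b<\ell$, and $M=\ell-1$ if $b=\ell$. If $\mathcal F_0$ is a matching, then $n'\le M$, and (9) gives
$$Q\le(D_1+M)(1+u).\tag{10}$$
If it is not, then $g_x\le7/9$ and $n'\le M+\ell-1$. In that case (10) holds strictly, because
$$(\ell-1)\left(\tfrac79+\tfrac14\right)<\tfrac29(\ell^2-2)\le\tfrac29(D_1+M).$$

If $b<\ell$, the right side of (10) is $\ell^2+\ell-2$ in (i), and $(\ell^2-2)\big(1+\frac c{\ell^2-\ell}\big)\le\ell^2+\ell-2$ in (ii). This contradicts $Q>N$ and completes the induction for $b<\ell$.

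Let $b=\ell$. In (ii) the right side of (10) is $\ell^2\big(1+\frac c{\ell^2-\ell+1}\big)$. This is below $19.7$ for $\ell=4$, below $29.2$ for $\ell=5$, and at most $\ell^2+\ell-1$ for $\ell\ge6$. So it is less than $Q^*$, and (i) must hold.

In (i) the right side of (10) equals $Q^*$, so (10) is not strict. Hence both $\mathcal G(\overline x)$ and $\mathcal F_0$ are matchings, which is (★). ∎

Theorems 1 and 2 are now proved.

## 7. Proof of Theorem 3

By symmetry assume $k\le\ell$.

**Lemma 8.** *If a pair of type $(a,b)$ with $a<k$ and $b<\ell$ has $P\ge1$, then all edges of both families contain a common vertex, and $f=g=1$.*

*Proof.* It suffices to find the common vertex, since then $f,g\le1$.

Let $k\ge4$. Then $\theta(a,b)\le0.72$, so there is a centre $x$. It satisfies $A_x<\frac1\ell(1-\frac1k)$ and $B_x<\frac1k(1-\frac1\ell)$. By Lemma 4(a), $A_x>0$ implies $f_x\le1-1/\ell$, and $B_x>0$ implies $g_x\le1-1/k$. Hence (2) gives $P<1$ unless $A_x=B_x=0$.

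Let $k=3$. If $a=1$, then $P\le j3^{1-j}$ with $j=|\mathcal F|$, which forces $j=1$. If $a=2$, then by (5) the graph $\mathcal F$ is a star or exceptional. An exceptional non-star gives $P\le\frac{\ell+1}\ell(\frac23+\frac19)<1$. So $\mathcal F$ is a star with $d$ edges at a vertex $y$. If $\mathcal G(\overline y)\ne\varnothing$, then $d\le b<\ell$ and $P\le d(1+3^{1-d})/\ell<1$. So $y$ is the common vertex. ∎

We finish with the reduction used in [2]. Let $(\mathcal F,\mathcal G)$ be optimal in Theorem 3. It is then a maximal cross-intersecting pair. Let $\mathcal P$ be the family of $t$-element covers of $\mathcal G$, and $\mathcal R$ the family of $s$-element covers of $\mathcal F$.

By maximality, every $k$-set containing a member of $\mathcal P$ lies in $\mathcal F$, and likewise for $\mathcal R$ and $\mathcal G$. So $\mathcal P$ and $\mathcal R$ are cross-intersecting when $n\ge k+\ell$. The branching argument shows that they form a pair of type $(t,s)$. It also shows that $\mathcal G$ has at most $\ell^j$ minimal covers of size $j$, and that $\mathcal F$ has at most $k^j$. Therefore
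$$|\mathcal F||\mathcal G|=\big(|\mathcal P||\mathcal R|+O(1/n)\big)\binom n{k-t}\binom n{\ell-s}.$$

All $(t,s)$-standard pairs have the same product, and they satisfy the covering conditions [2, Example 1.6]. Comparing with one of them gives $|\mathcal P||\mathcal R|\ge\ell^{t-1}k^{s-1}$ for large $n$. By Lemma 8, all members of $\mathcal P$ and $\mathcal R$ contain one vertex $x$, with $|\mathcal P|=\ell^{t-1}$ and $|\mathcal R|=k^{s-1}$.

Gyárfás's theorem [4] states that an $\ell$-graph with covering number $j$ has at most $\ell^j$ covers of size $j$, with equality only for a matching of $j$ edges. So $\mathcal G(\overline x)$ is a matching of $t-1$ edges, and likewise $\mathcal F(\overline x)$ is a matching of $s-1$ edges. By maximality, $(\mathcal F,\mathcal G)$ is $(t,s)$-standard. ∎
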